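\documentclass[a4paper,12pt]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[square,authoryear]{natbib}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\rH}{r_{\rm H}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}\newtheorem{theorem}{Theorem}[chapter]
\theoremstyle{definition}\newtheorem{definition}{Definition}[chapter]
\newtheorem{example}{Example}[chapter]

\title{The Polar Phase of Black-Hole Geodesics\\
\large A joint radial and polar classification using Vieta's formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Preface}

A particle falling freely near a rotating black hole moves in radius and in latitude at once. The radial motion decides whether it is captured, scattered or bound. The polar motion decides how often it passes through the equatorial plane, and hence how often a light ray or a star can meet a thin disk.

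\citet{Piattella} classified each of these motions in Kerr spacetime from the coefficients of a polynomial. That work also reports a numerical observation on how the two combine: a vortical geodesic spends outside the horizon less than half the Mino time it needs to go from one polar turning point to the next. We prove this statement with the optimal constant, and we make it one entry of a joint classification of the two motions. The black hole may carry charge, and a positive cosmological constant is allowed.

\tableofcontents

\chapter*{Conventions}

Units are such that $G=c=1$, and the signature is $(-,+,+,+)$. The black hole has mass parameter $M>0$, spin parameter $a>0$ and charge parameter $e$, and $\ell:=\Lambda/3\geq0$. Geodesics are causal and future-directed, with $\kappa=1$ for massive particles and $\kappa=0$ for photons. They are followed only in the exterior region, which ends at the cosmological horizon if $\Lambda>0$.

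\chapter{Introduction}

In Mino time, the radial and polar equations of a geodesic decouple \citep{CarterA,CarterB,Mino}. Each reads $(\text{velocity})^2=\text{polynomial}$, and the roots of the two polynomials give two lists of possible motions. These lists do not say what a trajectory looks like in the $(r,\theta)$ plane. For instance, they do not say whether a scattered particle can avoid the equatorial plane, or whether a negative-energy particle can oscillate many times about it.

Such questions are decided by the \emph{polar phase} $\Phi$. This is the Mino time of the radial motion, in units in which a full polar oscillation lasts $2\pi$. We find the exact range of $\Phi$ on each class of geodesics of a subextremal Kerr--Newman black hole. For zero charge, the non-trivial ranges are
\begin{align*}
 \text{vortical:}\quad&0<\Phi<\arcsin(a/M)\,,\\
 \text{non-positive energy:}\quad&0<\Phi<2\arcsin(a/M)\,,\\
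 \text{scattering:}\quad&\pi<\Phi<\infty\,,\\
 \text{bound, per radial period:}\quad&2\pi<\Phi<\infty\,.
\end{align*}
They determine which sequences of equatorial crossings and polar turning points occur. We also obtain the exact ranges in Kerr--Newman--de~Sitter spacetime, except for bound orbits, where we prove $\Phi>2\pi$. The full statement is Theorem~\ref{Thm:Main}.

The separate classifications have a long history. For Kerr spacetime we mention \citet{Wilkins}, \citet{DeFelice}, \citet{GLnull} and the complete radial taxonomy of \citet{CLL}. Charge is treated by \citet{HackmannXu} and \citet{WangLeeLin}, and the cosmological constant by \citet{HLKK}. That negative- and zero-energy Kerr geodesics begin and end at the horizon is shown by \citet{GPV} and \citet{GribPavlov}. We claim no novelty for the facts about root patterns that we derive along the way.

The quantity $\Phi/2\pi$ is the fractional number of orbits used by \citet{GLlens} for Kerr photons. \citet{GonzoShi} determine the number of polar turning points of scattering orbits in perturbation theory. For bound Kerr orbits, $\Phi>2\pi$ is the familiar statement that the radial frequency is smaller than the polar one, quoted for example by \citet{BGH}. Our contribution to this last case is a proof that covers charge and $\Lambda>0$. We have not found the other sharp bounds, or the resulting classification, in the literature.

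Chapter~\ref{Ch:Phase} defines the polar phase and states the classification. Chapter~\ref{Ch:dS} proves the parts that hold for every $\Lambda\geq0$, and Chapter~\ref{Ch:KN} those specific to $\Lambda=0$. Both close with worked examples. Chapter~\ref{Ch:Concl} collects the consequences and the open cases.

\chapter{The two polynomials and the polar phase}\label{Ch:Phase}

\section{Metric and horizons}

The Kerr--Newman--de~Sitter line element is \citep{CarterB}
\begin{equation}
 \dd s^2=-\frac{\Delta\,(\dd t-a\sin^2\theta\dd\varphi)^2}{\Xi^2\rho^2}
 +\frac{\rho^2}{\Delta}\dd r^2+\frac{\rho^2}{\Delta_\theta}\dd\theta^2
 +\frac{\Delta_\theta\sin^2\theta\,[a\dd t-(r^2+a^2)\dd\varphi]^2}{\Xi^2\rho^2}\,,
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\ell a^2\cos^2\theta$, $\Xi=1+\ell a^2$, and
\begin{equation}
 \Delta=(r^2+a^2)(1-\ell r^2)-w(r)\,,\qquad w(r):=2Mr-e^2\,.
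\end{equation}
The exterior is an interval $\rH<r<r_\infty$ on which $\Delta>0$, with $\rH>0$ and $\Delta(\rH)=0$. If $\ell=0$, then $r_\infty=\infty$. If $\ell>0$, then $r_\infty$ is the next zero of $\Delta$. It is simple, because $\Delta(0)>0$ and Descartes' rule allows at most three positive zeros. The black hole is \emph{subextremal} if $\Delta'(\rH)>0$ and \emph{extremal} if $\Delta'(\rH)=0$.

At $\rH$ we have $\Delta'\geq0$ and $r\Delta'-2\Delta=2(Mr-a^2-e^2-\ell r^4)\geq0$. Hence
\begin{equation}\label{Horizon}
 M\leq\rH\,,\qquad a^2+e^2\leq M\rH\,,\qquad a\leq\rH\,.
\end{equation}
In particular, $w(r)\geq Mr+a^2>0$ for $r\geq\rH$.

\section{Separated geodesic equations}

Let $\eps=-\Xi p_t$ and $L=\Xi p_\varphi$, and let $K\geq0$ be Carter's constant. Mino time $\gamma$ is related to the affine parameter by $\dd\lambda=\rho^2\dd\gamma$. With $y:=a\cos\theta$, the equations of motion are
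\begin{align}
 (\dd r/\dd\gamma)^2&=R(r):=P^2-\Delta\,(\kappa r^2+K)\,,\qquad P:=\eps(r^2+a^2)-aL\,,\\
 (\dd y/\dd\gamma)^2&=Y(y^2)\,,\qquad
 Y(x):=(a^2-x)(1+\ell x)(K-\kappa x)-[\eps(a^2-x)-aL]^2\,.\label{Ydef}
\end{align}
The vector $(r^2+a^2)\partial_t+a\partial_\varphi$ is timelike in the exterior, so future orientation means $P>0$. We write
\begin{equation}
 \cQ:=K-(L-a\eps)^2\,,\qquad\beta:=\eps^2-\kappa\,.
\end{equation}
Then $Y(0)=a^2\cQ$ and $Y(a^2)=-a^2L^2$.

The two polynomials are related by
\begin{equation}\label{Master}
 R(r)=-Y(-r^2)+w(r)\,(\kappa r^2+K)\,.
\end{equation}
This identity expresses the symmetry between $r$ and $ia\cos\theta$ in Carter's form of the metric. It allows us to write $R$ in terms of the polar roots.

\section{Polar motion}

We call a geodesic \emph{oscillating} if $y$ moves periodically between two simple roots of $Y(y^2)$. Let $T$ be the Mino time from one root to the other, and let $\Upsilon:=\pi/T$. The function $Y(y^2)$ is even, and the coefficient of $x^3$ in $Y$ is $\ell\kappa$. There are therefore two types of oscillation.

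\paragraph{Crossing motion.} Here $|y|\leq q$ with $0<q\leq a$, and $\cQ>0$. We factorize
\begin{equation}\label{Hdef}
 Y(x)=(q^2-x)H(x)\,,\qquad H(x)=C+H_1x-\ell\kappa x^2\,,
\end{equation}
with $H>0$ on $[0,q^2]$. For $\ell=0$ one has $H_1=\beta$. Setting $y=q\sin\chi$ gives
\begin{equation}\label{Tcross}
 T=\int_0^\pi\frac{\dd\chi}{\sqrt{H(q^2\sin^2\chi)}}\,.
\end{equation}
Since $Y>0$ on $[0,q^2)$, Eq.~\eqref{Ydef} shows that $K>0$ and $K\geq\kappa q^2$.

\paragraph{Vortical motion.} Here $q\leq|y|\leq p$ with $0<q<p\leq a$, and
\begin{equation}\label{Yvort}
 Y(x)=(p^2-x)(x-q^2)(b-\ell\kappa x)\,.
\end{equation}
The last factor is positive between the roots, so $b>0$. For $\ell=0$ one has $b=\beta$.

\medskip
To estimate periods we use one inequality. Let $f>0$ be continuous on $[0,\pi]$, let $\langle\cdot\rangle$ denote the mean over this interval, and define $\Omega$ by $\pi/\Omega=\int_0^\pi\dd\chi/\sqrt f$. The Cauchy--Schwarz and Jensen inequalities give
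\begin{equation}\label{Means}
 \min f\leq\langle1/f\rangle^{-1}\leq\Omega^2\leq\langle f\rangle\,.
\end{equation}

\section{Phases and polar events}\label{Sec:Events}

We name the radial branches as \citet{Piattella} does. A \emph{transit} orbit joins $\rH$ and $r_\infty$. A \emph{horizon-connected} orbit leaves $\rH$, turns and comes back. An orbit that leaves $r_\infty$, turns and comes back is \emph{scattering} if $\Lambda=0$ and \emph{cosmological} if $\Lambda>0$. A \emph{bound} orbit moves between two radial turning points. Turning points are always simple roots.

\begin{definition}
The \emph{polar phase} of an oscillating geodesic is $\Phi:=\Upsilon\,\Gamma$, where $\Gamma$ is the Mino time of its whole passage through the exterior. For a bound orbit, $\Gamma$ is the time between successive periapses. A \emph{polar event} is a crossing of the equatorial plane or a turning point of $y$. The number of events in the open time interval of length $\Gamma$ is denoted by $n$.
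\end{definition}

The cases left out are easily described. A polar motion that does not oscillate either has constant latitude, or approaches a multiple root and contains at most one event. An oscillating geodesic that stays at or approaches a multiple root of $R$ has infinitely many events.

In crossing motion, crossings and turning points alternate at phase intervals of $\pi/2$. Thus $n$ and the kind of the first event fix the whole sequence, and
\begin{equation}\label{Count}
 n=\lceil2\Phi/\pi\rceil-1\quad\text{or}\quad n=\lceil2\Phi/\pi\rceil\,.
\end{equation}
For given constants of motion, the initial polar position can be chosen independently of the radial one. If $2\Phi/\pi$ is not an integer, both values therefore occur, with either kind of event first. In vortical motion all events are turning points, and they are spaced by $\pi$.

\paragraph{Continuity.} The phase is continuous in $(\eps,L,K,\kappa)$ as long as the roots that bound the motion stay simple and no other root meets the closed intervals traversed. For $\ell=0$, infinity is included by using $u=1/r$, which obeys
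\begin{equation}
 (\dd u/\dd\gamma)^2=U(u):=u^4R(1/u)=\beta+2M\kappa u+O(u^2)\,.
\end{equation}
The phase is also invariant under $(\eps,L,K,\kappa)\to(j\eps,jL,j^2K,j^2\kappa)$ for $j>0$.

These two facts transfer ranges from photons to massive particles. Suppose that $\Phi$ passes from below a value $\Phi_*$ to above it along a compact path of photon constants on which the conditions for continuity hold. The same is true if $\kappa$ is given a small positive value. After rescaling to $\kappa=1$, the intermediate value theorem gives a timelike geodesic of the same class with $\Phi=\Phi_*$.

\section{The classification}

Define
\begin{equation}\label{Constants}
 \Phi_{\rm v}:=2\arctan\frac{r_\infty}{a}-2\arctan\frac{\rH}{a}\,,\qquad
 \Phi_0:=2\arcsin\frac{a}{\sqrt{M^2-e^2}}\,,
\end{equation}
the second for $\Lambda=0$ only. By Eq.~\eqref{Horizon}, $\Phi_{\rm v}\leq\pi/2$. Also $\Phi_0\leq\pi$. In Kerr spacetime, $\Phi_{\rm v}=\arcsin(a/M)$ and $\Phi_0=2\Phi_{\rm v}$.

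\begin{theorem}\label{Thm:Main}
For every subextremal black hole with $a>0$ and $\Lambda\geq0$, the values of $\Phi$ and $n$ on each class of oscillating geodesics are those of Table~\ref{Tab:Main}. In every row but the last, all the listed values occur. Where a class contains both photons and massive particles, they occur for each separately.

For an extremal black hole, the bounds $\Phi<\Phi_{\rm v}$, $\Phi\leq\Phi_0$, $\Phi>\pi$ and $\Phi>2\pi$ hold on the respective classes.
\end{theorem}

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Class & $\Lambda$ & Values of $\Phi$ & Values of $n$\\
\midrule
vortical (always transit) & $\geq0$ & $(0,\Phi_{\rm v})$ & $0,1$\\
transit, crossing & $\geq0$ & $(0,\infty)$ & every $n\geq0$\\
horizon-connected & $\geq0$ & $(0,\infty)$ & every $n\geq0$\\
cosmological & $>0$ & $(0,\infty)$ & every $n\geq0$\\
$\eps\leq0$ (always horizon-connected) & $0$ & $(0,\Phi_0)$ & $0,1$; also $2$ iff $2a^2+e^2>M^2$\\
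scattering, $\eps^2>\kappa$ & $0$ & $(\pi,\infty)$ & every $n\geq2$\\
scattering, $\eps=\kappa=1$ & $0$ & $(2\pi,\infty)$ & every $n\geq4$\\
bound & $0$ & $(2\pi,\infty)$ & every $n\geq4$\\
bound & $>0$ & subset of $(2\pi,\infty)$ & only $n\geq4$\\
\bottomrule
\end{tabular}
\caption{The joint classification. All rows after the first have crossing polar motion.}
\label{Tab:Main}
\end{table}

The last column follows from the third by Section~\ref{Sec:Events}, since $\Phi_0>\pi/2$ is equivalent to $2a^2+e^2>M^2$. It remains to establish the third column.

\chapter{Geodesics in Kerr--Newman--de~Sitter spacetime}\label{Ch:dS}

Everything in this chapter includes the case $\Lambda=0$. Sections~\ref{Sec:Vort} and~\ref{Sec:Bound} also allow extremal black holes.

\section{Vortical geodesics}\label{Sec:Vort}

Put $m=(p+q)/2$ and $\delta=(p-q)/2$. With $y=m+\delta\cos\chi$, Eq.~\eqref{Yvort} gives $T=\int_0^\pi\dd\chi/\sqrt f$, where
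\[
 f=(p+y)(q+y)(b-\ell\kappa y^2)\leq b\,[(y+m)^2-\delta^2]\,.
\]
The mean of the last bracket is $4m^2-\delta^2/2$. By Eq.~\eqref{Means}, $\Upsilon\leq2m\sqrt b$.

On the radial side, Eq.~\eqref{Master} becomes
\[
 R=(r^2+p^2)(r^2+q^2)(b+\ell\kappa r^2)+w\,(\kappa r^2+K)\,.
\]
In the exterior, $w>0$ and $r>a>m$, so that
\[
 (r^2+p^2)(r^2+q^2)-(r^2+m^2)^2=\delta^2(2r^2-2m^2+\delta^2)>0\,.
\]
Hence $R>b\,(r^2+m^2)^2$, and the geodesic is a transit orbit. The factor $b$ cancels in the phase:
\begin{equation}\label{VortBound}
 \Phi<\int_{\rH}^{r_\infty}\frac{2m\dd r}{r^2+m^2}
 <\int_{\rH}^{r_\infty}\frac{2a\dd r}{r^2+a^2}=\Phi_{\rm v}\,.
\end{equation}
The second step holds because $m/(r^2+m^2)$ increases with $m$ for $m<r$. Since $\Phi_{\rm v}\leq\pi/2$, this proves the numerical observation of \citet[Section~4.3]{Piattella}.

\section{Bound geodesics}\label{Sec:Bound}

Let the orbit move in $r_2\leq r\leq r_1$, and let $\Upsilon_r:=2\pi/\Gamma$. We must show that $\Upsilon>\Upsilon_r$. By the previous section, the polar motion is of crossing type.

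\subsection{The root pattern}

We have $R(0)=-a^2\cQ-e^2K<0$ and $R(\rH)\geq0$, while $R<0$ just below $r_2$. Counting multiplicity, there are thus two further roots with
\[
 0<r_4\leq\rH\leq r_3<r_2\,.
\]
For photons, $R$ has degree at most four and no cubic term, so it cannot have four positive roots. Hence $\kappa=1$.

Let $s_1,\dots,s_4$ be the elementary symmetric functions of $r_1,\dots,r_4$, and put
\[
 \sigma=r_1+r_2\,,\qquad\tau=r_3+r_4\,,\qquad\varpi=r_3r_4\,.
\]
Note that $\tau<\sigma$ and $\varpi\leq\tau^2/4$. Since $R$ has $r^6$ coefficient $\ell$ and no $r^5$ term,
\begin{equation}\label{Factor}
 R=(\nu-\ell s_1r-\ell r^2)\,S(r)\,,\qquad S:=(r_1-r)(r-r_2)(r-r_3)(r-r_4)\,,
\end{equation}
for a constant $\nu$. The first factor is positive at $r_1>\sigma/2$, which gives
\begin{equation}\label{nuBound}
 4\nu>\ell\,(3\sigma^2+2\sigma\tau)\,.
\end{equation}
If $\ell>0$, this factor has two real roots, $r_5>r_1$ and $r_6=-(r_5+s_1)$. In either case, all the roots of $R$ are real.

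Comparing the coefficients of $r^4$, $r^3$ and $r^2$ in Eqs.~\eqref{Master} and~\eqref{Factor} gives the Vieta relations
\begin{align}
 H_1&=-\nu-\ell(s_1^2-s_2)-\ell q^2\,,\label{V4}\\
 2M&=\nu s_1+\ell(s_1s_2-s_3)\,,\label{V3}\\
 C&=H_1q^2-e^2+\nu s_2+\ell(s_1s_3-s_4)\,.\label{V2}
\end{align}

\subsection{An identity linking radial and polar roots}

Let $\mu:=e^2/(2M)$. By Eq.~\eqref{Master},
\[
 R(iq)=2M(K-q^2)(iq-\mu)\,.
\]
The roots of $R$ are real, so $R(iq)\neq0$ and $K>q^2$. Dividing by $R(0)<0$ and conjugating, we see that the product $\prod_j(1+iq/r_j)$ over all roots is a positive multiple of $\mu+iq$. Therefore
\begin{equation}\label{Arg}
 \sum_j\arctan\frac q{r_j}=\arg(\mu+iq)\in\left(0,\frac\pi2\right]\,.
\end{equation}
No multiple of $2\pi$ can appear, because the left side lies in $(0,3\pi/2)$. Indeed, $q\leq\rH$, so $r_1,r_2,r_3$ contribute at most $\pi/4$ each. The root $r_4$ contributes less than $\pi/2$. The pair $r_5,r_6$, if present, contributes a positive amount below $\pi/4$.

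It follows that the terms $j=3,4$ alone add up to less than $\arg(\mu+iq)$. Taking cotangents gives $(\varpi-q^2)/(q\tau)>\mu/q$, that is,
\begin{equation}\label{Key}
 \mu\tau+q^2<\varpi\,.
\end{equation}
The two inner radial roots thus control both the charge and the polar amplitude.

\subsection{Comparison of the frequencies}

By Eq.~\eqref{V4}, $H$ decreases on $[0,q^2]$. Equations~\eqref{Tcross}, \eqref{Means} and~\eqref{V2} then give
\begin{equation}\label{PolarLow}
 \Upsilon^2\geq H(q^2)=\nu s_2+\ell(s_1s_3-s_4)-e^2
 -q^2\left[2\nu+2\ell(s_1^2-s_2)+3\ell q^2\right].
\end{equation}
For the radial period we use the standard substitution
\[
 \sin^2\psi=\frac{(r_1-r_3)(r-r_2)}{(r_1-r_2)(r-r_3)}
\]
\citep[cf.][]{BGH}. With $X_1=(r_1-r_3)(r_2-r_4)$ and $X_2=(r_1-r_4)(r_2-r_3)$, it yields
\begin{equation}\label{RadialInt}
 \int_{r_2}^{r_1}\frac{\dd r}{\sqrt S}
 =\int_0^\pi\frac{\dd\psi}{\sqrt{X_1\cos^2\psi+X_2\sin^2\psi}}\,.
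\end{equation}
Since $R\leq\nu S$ on the orbit, Eq.~\eqref{Means} gives
\begin{equation}\label{RadialUp}
 \Upsilon_r^2\leq\tfrac12\nu(X_1+X_2)=\nu\left(s_2-\tfrac32\sigma\tau\right).
\end{equation}

Now define
\[
 A_1:=\frac{s_1(\nu+\ell s_2)}\tau\,,\qquad
 A_2:=2\nu+2\ell(s_1^2-s_2)+3\ell\varpi\,.
\]
By Eq.~\eqref{V3}, $e^2=2M\mu\leq\mu\tau A_1$. By Eq.~\eqref{Key}, the bracket in Eq.~\eqref{PolarLow} is at most $A_2$. Subtracting Eq.~\eqref{RadialUp} from Eq.~\eqref{PolarLow} and using Eq.~\eqref{Key} again, we obtain
\begin{equation}\label{Gap}
 \Upsilon^2-\Upsilon_r^2>\tfrac32\nu\sigma\tau+\ell(s_1s_3-s_4)-\varpi\max(A_1,A_2)\,.
\end{equation}
From $s_3=r_1r_2\tau+\sigma\varpi$ and $s_4=r_1r_2\varpi$ we have $s_1s_3-s_4\geq s_1\sigma\varpi>0$. There are two cases.
\begin{itemize}
\item \emph{The maximum is $A_1$.} We have $s_1\leq2\sigma$ and $s_2\leq\frac38s_1^2\leq\frac32\sigma^2$. By Eq.~\eqref{nuBound}, $\ell s_2\leq2\nu$. Hence
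\[
 \varpi A_1\leq\frac{\tau^2}4\cdot\frac{6\nu\sigma}\tau=\tfrac32\nu\sigma\tau\,.
\]
\item \emph{The maximum is $A_2$.} We have $s_2\geq\sigma\tau+2\varpi$, so Eq.~\eqref{nuBound} gives
\[
 \varpi A_2-\ell(s_1s_3-s_4)\leq\varpi\left[2\nu+\ell(\sigma^2+\sigma\tau+2\tau^2)\right]
 \leq6\nu\varpi\leq\tfrac32\nu\sigma\tau\,.
\]
\end{itemize}
In both cases the right side of Eq.~\eqref{Gap} is non-negative. Thus \emph{every oscillating bound orbit has $\Upsilon>\Upsilon_r$, that is, $\Phi>2\pi$}.

For $\ell=0$ we need a uniform margin. In that case $\varpi\max(A_1,A_2)\leq\nu\sigma\tau/2$ and $\nu=2M/(\sigma+\tau)$. Since $\sigma>2\rH$ and $\tau>\rH$,
\begin{equation}\label{FlatGap}
 \Upsilon^2-\Upsilon_r^2>\frac{2M\sigma\tau}{\sigma+\tau}>\frac43M\rH\,.
\end{equation}

\section{Orbits over the poles}\label{Sec:Family}

One family of geodesics realizes most of Table~\ref{Tab:Main}. Let the black hole be subextremal, and take $L=0$ and $\eps=1$, with $K$ variable. We take either $\kappa=0$, or $\kappa=1$ and $\ell=0$. Then
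\begin{gather}
 R=\Delta\,[k(r)-K]\,,\qquad k(r):=\frac{(r^2+a^2)^2}{\Delta}-\kappa r^2\,,\\
 Y=(a^2-x)\left[K-a^2+(1-\kappa+\ell K)x\right].
\end{gather}
Since $\Delta<r^2+a^2$, we have $k>a^2$. The function $k$ diverges at both ends of the exterior, so it has a minimum value $K_c>a^2$.

\paragraph{Vortical photons: $0<K<a^2$.} Here $p=a$ and $q^2=(a^2-K)/(1+\ell K)$. As $K\to0$, we have $\Upsilon\to2a$ and $R\to(r^2+a^2)^2$, so $\Phi\to\Phi_{\rm v}$. As $K\to a^2$, the period $T$ diverges while $\Gamma$ stays bounded, so $\Phi\to0$. Every value in $(0,\Phi_{\rm v})$ occurs.

\paragraph{Crossing transit photons: $a^2<K<K_c$.} As $K\to a^2$, again $\Phi\to0$. As $K\to K_c$, the polynomial $R$ acquires a multiple root in the exterior. Then $\Gamma\to\infty$ by Fatou's lemma, while $\Upsilon$ has a positive limit. Every value in $(0,\infty)$ occurs.

\paragraph{Orbits with a turning point: $K>K_c$.} Since $R(0)<0<R(\rH)$, one root lies in $(0,\rH)$. For $\kappa=0$, $R$ is a quartic with positive leading coefficient, so it also has a negative root. For $\kappa=1$, it is a cubic. In either case there are at most two exterior roots, counted with multiplicity. For $K>K_c$ there are thus exactly two, both simple. They bound a horizon-connected branch and an outer branch. They merge as $K\to K_c$, so that $\Phi\to\infty$ on both branches.

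As $K\to\infty$, Eq.~\eqref{Means} gives $\Upsilon=O(\sqrt K)$. Near a simple zero of $\Delta$, the turning point lies at a distance $O(1/K)$, and $|R'|$ is at least a positive constant times $K$ in between. Hence $\Gamma=O(1/K)$ and $\Phi\to0$. This applies to the horizon-connected branch and, for $\Lambda>0$, to the cosmological one. On each, $\Phi$ takes every value in $(0,\infty)$.

Together with Eq.~\eqref{VortBound} and the transfer to massive particles in Section~\ref{Sec:Events}, this proves the first four rows of Table~\ref{Tab:Main}. Section~\ref{Sec:Bound} proved the last.

\section{Worked examples}

We set $M=1$, $a=0.9$ and $e=\Lambda=0$, and apply the inequalities to roots listed by \citet{Piattella}.

\begin{example}[A vortical photon]
The photon with $L/\eps=0.5$ and $\cQ/\eps^2=-0.1$ has $0.2012\leq\cos^2\theta\leq0.6136$, so $m\simeq0.554$. With $\rH\simeq1.436$, the first bound in Eq.~\eqref{VortBound} is $\Phi<2\arctan(m/\rH)<0.74$. Its passage through the exterior lasts less than $T/4$.
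\end{example}

\begin{example}[A bound orbit]
Take the orbit with radial roots $7.1429$, $3.8462$, $1.9505$ and $0.4820$, for which $\nu=0.14902$ and $q^2\simeq0.4724$. Equation~\eqref{Means} gives $8.07<\Upsilon^2<8.12$. Applied to Eq.~\eqref{RadialInt}, it gives $\nu\sqrt{X_1X_2}\leq\Upsilon_r^2\leq\nu(X_1+X_2)/2$, so $2.21<\Upsilon_r^2<2.25$. Hence $7.5<2\Phi/\pi<7.7$, and each radial period contains seven or eight polar events.
\end{example}

\chapter{Geodesics in Kerr--Newman spacetime}\label{Ch:KN}

We now set $\Lambda=0$. With $D:=a\eps-L$, the polar polynomial is
\begin{equation}\label{Yflat}
 Y(x)=a^2(K-D^2)-(K+\kappa a^2-2a\eps D)\,x-\beta x^2\,.
\end{equation}
The inequalities of this chapter allow extremal black holes. The statements about exact ranges assume subextremality.

\section{Scattering geodesics}

A geodesic that reaches infinity has $\beta\geq0$, so $Y$ is concave. If the geodesic is not equatorial, then $Y(x_0)\geq0$ for some $x_0>0$.

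Suppose that $Y(0)\leq0$. By concavity, $Y\leq0$ for $x<0$, and Eq.~\eqref{Master} gives $R\geq w\,(\kappa r^2+K)$. There is then no radial turning point; in the case $\kappa=K=0$ this follows from $R=P^2$ and $P>0$. A scattering geodesic therefore has $Y(0)>0\geq Y(a^2)$. By concavity, $Y$ has a simple root in $(0,a^2]$. So \emph{every non-equatorial scattering geodesic oscillates, and is of crossing type}.

\subsection{Unbound motion: $\beta>0$}

By Eqs.~\eqref{Master} and~\eqref{Hdef},
\[
 R=(r^2+q^2)\,[G(r)-C]\,,\qquad G:=\beta r^2+h\,,\qquad
 h:=\frac{w\,(\kappa r^2+K)}{r^2+q^2}>0\,.
\]
The ratio $(\kappa r^2+K)/(r^2+q^2)$ is non-increasing, because $K\geq\kappa q^2$. Moreover, Eq.~\eqref{Horizon} gives $w\geq Mr+a^2>M\sqrt{r^2+a^2}$. Hence
\[
 \frac{h'}h\leq\frac{2M}w<\frac2{\sqrt{r^2+q^2}}\,.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Gprime}
 \frac{G'}2<\beta r+\frac h{\sqrt{r^2+q^2}}
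 \leq\sqrt{\beta r^2+h}\,\sqrt{\beta+\frac h{r^2+q^2}}
 =\sqrt{\frac{G\,(G+\beta q^2)}{r^2+q^2}}\,.
\end{equation}
Along the branch $r>r_1$ we have $G>C$, with $G(r_1)=C$ and $G\to\infty$ at infinity. Therefore
\begin{align*}
 \Gamma=2\int_{r_1}^\infty\frac{\dd r}{\sqrt R}
 &>\int_{r_1}^\infty\frac{G'\dd r}{\sqrt{G(G-C)(G+\beta q^2)}}
 =\int_C^\infty\frac{\dd G}{\sqrt{G(G-C)(G+\beta q^2)}}\\
 &=2\int_0^{\pi/2}\frac{\dd\chi}{\sqrt{C+\beta q^2\sin^2\chi}}=T\,.
\end{align*}
The second line uses $G=C/\sin^2\chi$. Monotonicity of $G$ is not needed, since the middle integrand is an exact derivative. Thus $\Phi>\pi$.

For the range, take the photons of Section~\ref{Sec:Family}. We already know that $\Phi\to\infty$ as $K\to K_c$. As $K\to\infty$, put $u=v/\sqrt K$. Then $U\to1-v^2$ coefficient by coefficient, so $\sqrt K\,\Gamma\to\pi$. Also $\Upsilon/\sqrt K\to1$, and hence $\Phi\to\pi$. The range is $(\pi,\infty)$, and it transfers to massive particles.

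\subsection{Marginally bound and bound motion}

Let $\eps=\kappa=1$. Then $u=0$ is a simple root of $U$. If $\eps$ is lowered slightly at fixed $L$ and $K$, this root moves to $u>0$. The scattering branch becomes a bound branch, and $\Gamma$ and $\Upsilon$ vary continuously. Letting $\eps\to1$ in Eq.~\eqref{FlatGap} gives
\[
 \Upsilon^2-(2\pi/\Gamma)^2\geq\tfrac43M\rH\,.
\]
So $\Phi>2\pi$ for marginally bound scattering orbits.

For the range, take the family of Section~\ref{Sec:Family} with $\kappa=1$. Again $\Phi\to\infty$ as $K\to K_c$. As $K\to\infty$, put $u=v/K$. Then $KU\to2Mv-v^2$, so $\sqrt K\,\Gamma\to2\pi$. Since $\Upsilon=\sqrt{K-a^2}$, we get $\Phi\to2\pi$. The range is $(2\pi,\infty)$.

Finally, let $\Phi_*>2\pi$, and choose a compact interval of $K$ on which $\Phi$ takes values on both sides of $\Phi_*$. Lowering $\eps$ slightly turns these orbits into a continuous family of bound orbits with the same property. So the range for bound orbits is also $(2\pi,\infty)$.

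\section{Geodesics with non-positive energy}

Put $\eta:=-\eps\geq0$, so that $P=aD-\eta r^2$. A vortical geodesic has $\beta>0$ and reaches infinity with $P>0$, which forces $\eps>0$. The oscillation is therefore of crossing type, and $K>D^2$. From $P>0$ and $r>a$ we obtain
\begin{equation}\label{Dchain}
 0\leq a\eta<D<\sqrt K\,.
\end{equation}
In the exterior, $R'<0$ wherever $P>0$. The function $R$ becomes negative before $P$ changes sign or, if $\eta=0$, at large $r$. The orbit is thus horizon-connected, with a turning point $r_t$.

\subsection{The polar frequency}

Comparing Eqs.~\eqref{Hdef} and~\eqref{Yflat} gives
\[
 C=K+\kappa a^2+2a\eta D+\beta q^2\,,\qquad Cq^2=a^2(K-D^2)\,.
\]
By Eq.~\eqref{Means},
\[
 \Upsilon^2\leq C+\tfrac12\beta q^2=K+\kappa a^2+2a\eta D+\tfrac32\beta q^2\,.
\]
If $\beta>0$, then $\beta\leq\eta^2$ and $C\geq K+2a\eta D$. Hence
\[
 \tfrac32\beta q^2\leq a\eta(\sqrt K-D)\,
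 \frac{\frac32a\eta(\sqrt K+D)}{K+2a\eta D}\leq2a\eta(\sqrt K-D)\,,
\]
where the last step uses $a\eta<\sqrt K$. If $\beta\leq0$, the resulting bound on $\beta q^2$ is trivial. In both cases,
\begin{equation}\label{NegPolar}
 \Upsilon^2\leq K+2a\eta\sqrt K+\kappa a^2\,.
\end{equation}

\subsection{The radial time}

Let $d:=\rH-M$, so that $\Delta=(r-M)^2-d^2$ and $d^2+a^2=M^2-e^2$. A subscript $t$ denotes a value at $r_t$. Define $\vartheta,\alpha\in(0,\pi/2]$ by
\[
 \sin\vartheta=\frac{\sqrt{\Delta_t}}{r_t-M}=\sqrt{\frac{\Delta_t}{d^2+\Delta_t}}\,,\qquad
 \sin\alpha=\frac a{\sqrt{d^2+a^2}}\,.
\]
Then $\Phi_0=2\alpha$, and
\begin{equation}\label{theta}
 \int_{\rH}^{r_t}\frac{\dd r}{\sqrt{\Delta_t-\Delta}}=\vartheta\,.
\end{equation}
From $R(r_t)=0$ and Eq.~\eqref{Dchain} we have $\sqrt{K\Delta_t}\leq P_t\leq aD<a\sqrt K$. So $\Delta_t<a^2$ and $\vartheta\leq\alpha$, with strict inequality if $d>0$.

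For $\rH<r<r_t$, subtract $R(r_t)=0$ from $R$:
\[
 R=(P^2-P_t^2)+K(\Delta_t-\Delta)+\kappa(r_t^2\Delta_t-r^2\Delta)\,.
\]
The last term is at least $\kappa a^2(\Delta_t-\Delta)$. For the first, we use
\[
 P^2-P_t^2\geq2\eta P_t\,(r_t^2-r^2)\,,\qquad
 \frac{r_t^2-r^2}{\Delta_t-\Delta}=\frac{r_t+r}{r_t+r-2M}\geq\frac M{r_t-M}\,,
\]
together with $P_t\geq\sqrt{K\Delta_t}$. This gives
\begin{equation}\label{NegRadial}
 R\geq\left(K+2\eta\sqrt K\,M\sin\vartheta+\kappa a^2\right)(\Delta_t-\Delta)\,.
\end{equation}
By concavity of the sine, $M\sin\vartheta\geq(\vartheta/\alpha)M\sin\alpha\geq a\vartheta/\alpha$. Comparing Eqs.~\eqref{NegPolar} and~\eqref{NegRadial} term by term, we find
\[
 R\geq(\vartheta/\alpha)^2\,\Upsilon^2\,(\Delta_t-\Delta)\,,
\]
strictly if $\vartheta<\alpha$. Equation~\eqref{theta} now yields
\begin{equation}
 \Phi=2\Upsilon\int_{\rH}^{r_t}\frac{\dd r}{\sqrt R}\leq2\alpha=\Phi_0\,,
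\end{equation}
with strict inequality for a subextremal black hole.

For the range, take photons with $\eps=0$ and $L<0$. They have $K=L^2+\cQ$, $\Upsilon=\sqrt K$ and $R=K(\Delta_t-\Delta)$, where $\Delta_t=a^2L^2/K$. Hence
\begin{equation}\label{ZeroEnergy}
 \Phi=2\vartheta=2\arctan\frac{a|L|}{d\sqrt{L^2+\cQ}}\,.
\end{equation}
As $\cQ$ runs over $(0,\infty)$, this takes every value in $(0,\Phi_0)$. The range transfers to massive particles with $\eps=0$. This completes the proof of Theorem~\ref{Thm:Main}. \qed

\section{Worked examples}

\begin{example}[Zero-energy photons above the threshold]
Take $e=0$ and $a=4M/5$, so that $d=3M/5$. By Eq.~\eqref{ZeroEnergy}, $\Phi>\pi/2$ exactly when $\cQ<7L^2/9$. With a suitable initial latitude, such a photon both crosses the equatorial plane and reverses its polar motion. For $\cQ\geq7L^2/9$ it can do at most one of the two.
\end{example}

\begin{example}[The extremal case]
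If $a^2+e^2=M^2$, then $\vartheta=\pi/2$. Every non-equatorial zero-energy photon has $\Phi=\pi=\Phi_0$. It returns to the horizon at the mirror image of the latitude at which it left.
\end{example}

\chapter{Conclusions}\label{Ch:Concl}

Writing the radial polynomial in terms of the polar roots allows the two Mino times to be compared without solving for the motion. The main consequences are the following.
\begin{enumerate}
\item \textbf{Vortical geodesics.} For every $\Lambda\geq0$, their phase is below $\Phi_{\rm v}\leq\pi/2$, and the bound is approached by photons near the axis. They have at most one polar turning point.
\item \textbf{Non-positive energy.} In Kerr--Newman spacetime, such a geodesic has at most one equatorial crossing and at most one polar turning point. Both can occur on the same geodesic if and only if $2a^2+e^2>M^2$. In Kerr spacetime the threshold is $a=M/\sqrt2$.
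\item \textbf{Scattering.} Every causal Kerr--Newman geodesic that comes from infinity and returns there meets the equatorial plane. Unless it lies in that plane, it also has a polar turning point. A marginally bound one has at least two events of each kind.
\item \textbf{Bound orbits.} For every $\Lambda\geq0$, the polar frequency exceeds the radial one. Each radial period contains an equatorial crossing in each direction and a polar turning point in each hemisphere.
\end{enumerate}
For a subextremal black hole with $\Lambda=0$, every value of $\Phi$ and $n$ compatible with the bounds of Table~\ref{Tab:Main} is realized.

Three cases remain open. At a fixed $\Lambda>0$ we have not found the infimum of $\Phi$ over bound orbits. The value $2\pi$ is the best constant independent of $\Lambda$, because each bound orbit with $\Lambda=0$ persists for small $\Lambda$. For extremal black holes we have proved the inequalities, but have not determined all the ranges. For $\Lambda<0$ the horizon bounds~\eqref{Horizon} can fail, and a different comparison is needed.

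\end{document}
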